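# Exact avalanche statistics at the onset of synchronization in a network of rotators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several neuronal models show power-law avalanches where collective oscillations begin, but their exponents are known from numerical fits. We derive the joint distribution of avalanche size and duration for an excitatory–inhibitory network of over-damped rotators with Poisson drive, annealed synapses and distributed delays. We take the thermodynamic limit first. The statistics then depend on the bin width $\delta$ and on the damping rate $\varepsilon$ of the oscillatory mode. Durations are geometric for $\varepsilon\gg\delta$. For $\varepsilon\propto\delta$, sizes and durations follow power laws with a common, continuously varying exponent $2+\kappa$, with $\kappa$ given explicitly. For $\delta^3\ll\varepsilon\ll\delta$ the distribution has no free parameter and both exponents equal 2. For $\varepsilon\ll\delta^3$ a typical avalanche lasts half a period. We also obtain the amplitudes and logarithmic corrections of the tails.

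## I. Introduction

Cortical activity comes in bursts, called neuronal avalanches, whose sizes $s$ and durations $d$ are broadly distributed [1]. The data are usually summarized by the laws $p(s)\sim s^{-\tau_s}$, $p(d)\sim d^{-\tau_d}$ and $\langle s\rangle_d\sim d^\gamma$. A critical branching process has $\tau_s=3/2$, $\tau_d=2$ and $\gamma=2$, whereas recordings often give $\gamma\approx1.3$ [2,3].

One proposal is that the relevant transition is the onset of synchronization [4,5]. Simulations near such an onset have found continuously varying exponents [6], and power laws have been linked to a Hopf bifurcation of the mean field [7]. Buendía et al. found them near a hybrid transition of active rotators, and noted the lack of an analytical understanding of the exponents [8]. Safaeesirat and Moghimi-Araghi [9] simulated pulse-coupled rotators with delay and defined avalanches as periods of above-average activity. At the transition they fitted $\tau_d=2.3\pm0.15$, $\gamma=1.32\pm0.08$ and $\tau_s=1.87\pm0.06$, with $\tau_s=1.53\pm0.05$ from a data collapse.

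The closest analytical work concerns independent units that share a slowly varying rate [10–12]. Avalanches separated by silent bins then follow mixtures of geometric laws, which can resemble power laws. We use this mixture idea, but in those studies the slow rate is prescribed and has no connection with a transition. Thresholded random walks have also been analysed [13]. To our knowledge, the distribution of above-average avalanches at a synchronization onset has not been derived from a spiking network.

In this paper we give such a derivation for a version of the network of Ref. [9]. We prove that the large-network activity is Gaussian and that a delay-induced onset exists. We then determine the avalanche distribution as the onset is approached. It becomes a power law only in this approach, and its exponents are

$$\tau_s=\tau_d=2+\kappa,\qquad \gamma=1,$$

with explicit logarithmic corrections. Here $1/\kappa$ is the ratio of collective variance to counting noise in one bin.

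We change the network of Ref. [9] in two ways. The targets of each spike are drawn afresh, and the delay has a probability density, which may be narrow. Our results concern the limit of infinitely many neurons, on the asynchronous side of the onset. We do not determine the finite-size exponents measured in Ref. [9].

## II. Models and Methods: a single rotator

A neuron is a phase $\theta\in[-\pi,\pi)$ which, between inputs, obeys

$$\dot\theta=-\cos\theta. \tag{1}$$

An excitatory kick adds $J$ to the phase, where $0<J\le1$. When the phase reaches or passes $\pi$, the neuron fires and $2\pi$ is subtracted. An inhibitory kick sends $\theta$ to $\max(\theta-gJ,-\pi)$. The floor is a convention that prevents a spike from being counted twice. We write $T_b$ for the map produced by a kick of type $b\in\{E,I\}$.

After a spike the phase cannot pass the unstable point $\pi/2$ without an excitatory kick. The number of spikes in any interval therefore exceeds the number of such kicks by at most one.

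Let the kicks be Poisson with constant rates $\lambda_E,\lambda_I>0$. Suppose that $\lceil4\pi/gJ\rceil$ inhibitory kicks arrive after gaps shorter than $gJ/2$, with no excitatory kick among them. Since $|\dot\theta|\le1$, each gap and its kick either lower the phase by at least $gJ/2$ or leave it at $-\pi$. The final phase is thus $-\pi$, whatever the initial phase was. Hence two neurons receiving the same kicks merge after a time with an exponential tail.

It follows that there is a unique stationary distribution $\varrho$, with firing rate $R(\lambda_E,\lambda_I)>0$. It also follows that two measures have exponentially decaying total variation. One is the covariance of the stationary spike train, whose power spectrum we call $S_0(\omega)$. The other is $\chi_b(dt)$, the mean change of that train caused by one extra kick of type $b$ at time zero.

Thus $S_0$ is bounded and continuous, and the Laplace transforms $\hat\chi_b(z)$ are bounded and analytic in a half-plane $\operatorname{Re}z>-c$. These statements hold locally uniformly in the rates. All these quantities, including $\varrho$ in total variation, depend continuously on the rates, because the law of the kicks in a finite window does. Throughout, $c$ denotes a positive constant that may change from line to line.

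Two spikes less than one time unit apart need at least two excitatory kicks between them. So the number of spikes in a short interval satisfies

$$\operatorname{Var}Z(0,t]=Rt+O(t^2). \tag{2}$$

We also need an exact description of the response to arbitrary input. For a bounded function $f$ supported in $[0,T]$, let $Z(f)$ be the sum of $f$ over the spike times. Let $w(t,\theta)$ be the expected part of this sum after time $t$, given the phase $\theta$, at the constant rates $\lambda_b$. Define

$$U_b(t,\theta)=f(t)\,\mathbf 1\{\text{kick }b\text{ fires the neuron from }\theta\}+w(t,T_b\theta)-w(t,\theta).$$

For any kick trains $K_E,K_I$,

$$Z(f)=w(0,\theta(0))+\sum_b\int_0^TU_b(t,\theta(t^-))\,[dK_b(t)-\lambda_b\,dt]. \tag{3}$$

To see this, add $w(t,\theta(t))$ to the part of $Z(f)$ accumulated up to time $t$. This quantity jumps by $U_b$ at a kick. Between kicks its derivative is $-\sum_b\lambda_bU_b$, by the backward equation for $w$. Note that $|U_b|\le c\|f\|_\infty$ for fixed $T$, and that

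$$\int U_b(t,\theta)\,\varrho(d\theta)=\int f(t+t')\,\chi_b(dt'). \tag{4}$$

Equations (3) and (4) have two consequences. First, the cross-spectrum of the stationary spike train with $K_b$ is $\lambda_b\hat\chi_b$, so the Cauchy–Schwarz inequality gives

$$\lambda_b|\hat\chi_b(i\omega)|^2\le S_0(\omega). \tag{5}$$

Second, take $f=1$ and drive the neuron at other constant rates $\lambda_b'$. Average Eq. (3), divide by $T$, and let $T\to\infty$ and then $\lambda'\to\lambda$. This gives

$$\partial R/\partial\lambda_b=\hat\chi_b(0). \tag{6}$$

## III. Models and Methods: the network and its activity

The network has $\beta_bN$ neurons of type $b$, with $\beta_E=4/5$ and $\beta_I=1/5$. Each neuron receives external excitatory kicks at rate $\nu$. A spike of type $b$ sends to each neuron an independent Poisson number of kicks with mean $C_b/(\beta_bN)$. Thus $C_b$ plays the role of the in-degree.

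Each kick has an independent delay with density $\alpha(t)=\alpha_0(t-D)$, where $\alpha_0$ is a bounded, exponentially decaying density on $[0,\infty)$. We keep $J$, $g$ and $\alpha_0$ fixed and regard $\nu$, $C_E$, $C_I>0$ and $D$ as control parameters. We make no diffusion approximation.

An asynchronous state is a rate $r>0$ with

$$r=R(\lambda_E^0,\lambda_I^0),\qquad \lambda_E^0=\nu+C_Er,\qquad\lambda_I^0=C_Ir. \tag{7}$$

We start the network in such a state. The initial phases are independent with law $\varrho$, and the activity before time zero is replaced by its mean. If $Y_b(t)$ is the number of spikes per neuron of population $b$, every neuron receives kicks at the rates

$$\lambda_b(t)=\lambda_b^0+C_b\int_0^t\alpha(t-t')\,[dY_b(t')-r\,dt']. \tag{8}$$

Let $A_k$ count the spikes in the bin $B_k=[k\delta,(k+1)\delta)$. As in Ref. [9], an avalanche is a maximal run of bins in which $A_k$ exceeds its time average. Its duration $d$ is the number of bins. Its size $s$ is the total excess, which we measure in units of $\sqrt{Nr\delta}$. The avalanche distribution is the histogram pooled over independent recordings of length $T$, that is, a ratio of expected counts.

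The feedback is described by

$$G_b=C_b\,\alpha*\chi_b,\qquad \Delta(z)=1-\hat G_E(z)-\hat G_I(z), \tag{9}$$

where $\chi_b$ and $S_0$ are evaluated at the rates $\lambda_b^0$. We call the state *stable* if $\Delta$ has no zero with $\operatorname{Re}z\ge0$. The Paley–Wiener theorem [14] then gives integrable kernels $H_b$ with $\hat H_b=\hat G_b/\Delta$. They are bounded because the $G_b$ are.

Let $\xi_E,\xi_I$ be independent, centred, stationary Gaussian noises with spectra $S_0/\beta_b$, and put

$$\xi=\sum_b\beta_b\xi_b,\qquad u=\sum_bH_b*\xi_b,\qquad X_k=\frac1{\sqrt{r\delta}}\int_{B_k}(\xi+u)\,dt. \tag{10}$$

Here $\xi$ is the counting noise, with spectrum $S_0$, and $u$ is the collective fluctuation of the rate.

**Lemma.** *In a stable state, as $N\to\infty$ and then $T\to\infty$, the avalanche distribution converges to the distribution of the length and sum of a positive run of the sequence $X_k$.*

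Equation (10) has the usual linear-response form [15,16]. Fluctuation theorems are known for neurons that fire with a prescribed intensity [17]. Our neurons fire on crossing a threshold, so we give a proof, using the standard coupling of Ref. [18].

*Proof.* Fix $T$. The rates (8) are affine in the spike counts, and spikes are bounded by kicks, so all the moments used below are finite.

Pair each neuron with a reference neuron that has the same initial phase and the constant rates $\lambda_b^0$. Generate the kicks of both by thinning the same Poisson processes. They then receive different kicks only at the rate $e(t)=\sum_b|\lambda_b(t)-\lambda_b^0|$. The reference neurons are independent and stationary, and we call their counts $Y_b^0$.

Subtract Eq. (3) for the two neurons and average over population $b$. For $\|f\|_\infty\le1$,

$$Y_b(f)-Y_b^0(f)=\sum_{a=E,I}\int_0^T\overline{U}_a(t)\,[\lambda_a(t)-\lambda_a^0]\,dt+M_b. \tag{11}$$

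The bar denotes the average of $U_a$ over the actual phases in the population, and $M_b$ is an average of orthogonal martingales. A pair contributes to $M_b$ only when it receives different kicks or has already separated. The probability of separation is at most $\int_0^T\mathbb E e\,dt$. Hence

$$\mathbb EM_b^2\le\frac cN\int_0^T\mathbb Ee(t)\,dt. \tag{12}$$

Apply Eqs. (11) and (12) on $[0,t]$ with $f=\alpha(t-\cdot)$. Since $Y_b^0(f)$ has mean $r\int f$ and variance $O(1/N)$, we get

$$\mathbb Ee(t)^2\le c/N+c\int_0^t\mathbb Ee(t')^2dt'.$$

Gronwall's inequality gives $\mathbb Ee^2\le c/N$. Thus $\mathbb EM_b^2=O(N^{-3/2})$, and the expected fraction of separated pairs is $O(N^{-1/2})$. Consequently $\overline U_a$ differs from its $\varrho$-average by $O(N^{-1/4})$ in $L^2$.

Write $\zeta_b=\sqrt N(dY_b-r\,dt)$ and $\xi_b^N=\sqrt N(dY_b^0-r\,dt)$. By Eq. (4) and the Cauchy–Schwarz inequality, Eq. (11) becomes

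$$\zeta_b(f)=\xi_b^N(f)+\int f\,u^N dt+O(N^{-1/4}),\qquad u^N=\sum_aG_a*\zeta_a. \tag{13}$$

The error is bounded in $L^1$, uniformly in $f$. Taking $f=G_b(t-\cdot)$ and summing over $b$ gives a Volterra equation for $u^N$, with solution

$$u^N=\sum_bH_b*\xi_b^N+O(N^{-1/4}).$$

Up to a vanishing error, the variables $(A_k-Nr\delta)/\sqrt{Nr\delta}$ are therefore normalized sums over independent reference neurons. By the central limit theorem they converge jointly to the $X_k$ of Eq. (10), with the convolutions starting at time zero.

The omitted part of $u(t)$ has variance at most $c\sum_b\int_t^\infty H_b^2$, which tends to zero. The time average of $X_k$ also tends to zero in $L^2$ as $T\to\infty$. The stationary sequence has a spectral density, which is nonzero because $\xi$ dominates $u$ at high frequency. Its finite-dimensional distributions are therefore nondegenerate.

Finally, the number of avalanches with a given duration and a size below a given value is a sum of indicators, each involving $d+2$ consecutive bins. The total number of avalanches equals the number of up-crossings, up to $O(1)$. Divide both expectations by the number of bins. The difference from the stationary values vanishes on taking $\limsup_N$ and then $T\to\infty$. ∎

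## IV. Onset of synchronization

The strength of the collective fluctuations is measured by

$$V=\operatorname{Var}u(0)=\int S_u(\omega)\frac{d\omega}{2\pi},\qquad S_u=\frac{S_0\,Q}{|\Delta(i\omega)|^2},\qquad Q=\sum_b\frac{|\hat G_b(i\omega)|^2}{\beta_b}. \tag{14}$$

The transforms $\hat G_b$ tend to zero at infinity and are square integrable on the imaginary axis. Hence there is a frequency $\Omega$ such that, locally uniformly in the parameters,

$$\int_{|\omega|>\Omega}S_u\,d\omega\le c. \tag{15}$$

In particular, $V$ is locally bounded in the stable region.

On the boundary of that region, $\Delta(i\omega_c)=0$ for some real $\omega_c$. There $\hat G_E+\hat G_I=1$, so $Q(\omega_c)\ge1$, and $S_0(\omega_c)>0$ by Eq. (5). The integral (14) then diverges. By Fatou's lemma, $V\to\infty$ along every approach to the boundary.

As usual [15], we identify a boundary point with $\omega_c\ne0$ as the onset of synchronization. We call it *simple* if the only zeros on the imaginary axis are a simple pair $\pm i\omega_c$, with $\omega_c>0$. At nearby stable points these zeros move to $-\varepsilon\pm i\omega_1$, and $S_u$ has two Lorentzian peaks of half-width $\varepsilon$. Integrating them gives

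$$V\simeq\frac B\varepsilon,\qquad B=\frac{S_0(\omega_c)\,Q(\omega_c)}{|\Delta'(i\omega_c)|^2}, \tag{16}$$

where $\simeq$ means that the ratio tends to one.

We now show that such points exist when inhibition dominates, which is the regime of the avalanche data in Ref. [9].

**Proposition.** *Let $g>4$, $I_0>1$ and $\nu=I_0/J$, with $J$ sufficiently small. There are in-degrees $C_E=4C_I$ and a kernel $\alpha_0(t)=e^{-t/\tau_0}/\tau_0$ for which an asynchronous state is stable for $0\le D<D_c$ and has a simple onset at $D_c>0$, with $\varepsilon$ asymptotically proportional to $D_c-D$. The relative spread $\tau_0/D_c$ of the delays can be made arbitrarily small.*

*Proof.* For $v>0$, let $r(v)$ be the firing rate at $\lambda_E=(I_0+4v)/J$ and $\lambda_I=v/J$. It solves Eq. (7) if $C_I=v/(Jr(v))$. By Eq. (6), the static feedback is

$$h=\hat G_E(0)+\hat G_I(0)=\frac{d\ln r}{d\ln v}.$$

Put $I(v)=I_0-(g-4)v$. In the stationary state the mean of $\theta$ is constant, and the floor can only shorten an inhibitory kick. Hence $2\pi r(v)\ge I(v)-1$. Fix $v_1>0$ with $I(v_1)>1$. Then $r(v_1)$ is bounded below independently of $J$.

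Next take a smooth nondecreasing function $\psi$, equal to 0 for $\theta\le-1$ and to 1 for $\theta\ge1$. Each spike lowers $\psi(\theta)$ by one. Stationarity and Taylor expansion of the kicks give

$$r(v)=\int[I(v)-\cos\theta]\,\psi'(\theta)\,\varrho(d\theta)+O(J).$$

At $v_2=I_0/(g-4)$ the integrand is nonpositive, so $r(v_2)=O(J)$. For small $J$, the mean value theorem then gives $h<-1$ at some point of $(v_1,v_2)$.

On the other hand, at fixed $J$ the function $\ln r$ is bounded on $(0,v_1]$, so $h>-1$ somewhere in that interval. By continuity we can fix $v$ with $h<-1$ and $h$ as close to $-1$ as we wish.

With $z'=\tau_0z$ and $D'=D/\tau_0$, the equation $\Delta=0$ reads

$$1+z'=e^{-z'D'}\sum_bC_b\,\hat\chi_b(z'/\tau_0).$$

Its roots with $\operatorname{Re}z'\ge0$ lie in a bounded set independent of $\tau_0$. On bounded sets the equation converges, with derivatives, to $1+z'=he^{-z'D'}$ as $\tau_0\to\infty$. All roots of this classical equation [19] have negative real part for

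$$D'<D_c'=\frac{\arccos(1/h)}{\sqrt{h^2-1}}.$$

At $D_c'$ a single simple pair $\pm i\sqrt{h^2-1}$ crosses the axis transversally. Rouché's theorem and the implicit function theorem transfer these facts to large $\tau_0$. Finally, $D_c'\to\infty$ as $h\to-1$. ∎

The results below do not depend on this example. They hold for every kernel allowed in Sec. III, whichever control parameter is varied.

## V. Results: avalanche distributions at the onset

The ratio of collective variance to counting noise in one bin is, for small $\delta$,

$$\sigma^2=\frac{\delta V}{r}. \tag{17}$$

Near a simple onset, $\sigma^2\simeq B\delta/(r\varepsilon)$.

Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and write $p=\Phi(x)$ and $q=1-\Phi(x)$. For $0\le\kappa<\infty$, define a distribution $P_\kappa$ of $(d,s)$ in three steps.

1. Draw $x\in\mathbb R$ with density $e^{-\kappa x^2/2}\,p\,q/\mathcal N_\kappa$.
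2. Given $x$, draw $d\ge1$ with probability $p^{d-1}q$.
3. Let $s$ be a sum of $d$ independent normal variables of mean $x$ and variance 1, each conditioned to be positive.

For $\kappa=\infty$ set $x=0$, so that $P_\infty(d)=2^{-d}$. Sheppard's formula says that two centred normal variables with correlation $\rho$ have the sign pattern $(-,+)$ with probability $\arccos(\rho)/2\pi$. It gives the normalization

$$\mathcal N_\kappa=\frac1{\sqrt{2\pi\kappa}}\arccos\frac1{1+\kappa},\qquad\mathcal N_0=\frac1{\sqrt\pi}. \tag{18}$$

**Theorem.** *After the limits of the Lemma, let $\delta\to0$ while the parameters and $r$ converge, from within the stable region, to a stable point or a boundary point with $C_I,r>0$.*

*(a) If $\delta\sigma\to0$ and $\sigma^{-2}\to\kappa\in[0,\infty]$, the distribution of $(d,s)$ converges to $P_\kappa$.*

*(b) If the limit is a simple onset and $\delta\sigma\to\infty$, then $d\,\delta\to\pi/\omega_c$ in probability.*

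*(c) For $\kappa<\infty$, put $a_\kappa=(2\pi)^{\kappa/2}/\mathcal N_\kappa$. As $d,y\to\infty$, the distribution $P_\kappa$ satisfies*

$$P_\kappa(d)\simeq a_\kappa\,\Gamma(2+\kappa)\,\frac{(2\ln d)^{(\kappa-1)/2}}{d^{\,2+\kappa}}, \tag{19}$$

$$P_\kappa(s>y)\simeq a_\kappa\,\Gamma(1+\kappa)\,\frac{(2\ln y)^{\kappa}}{y^{1+\kappa}}, \tag{20}$$

$$\langle s\rangle_d\simeq d\sqrt{2\ln d}. \tag{21}$$

A finite $\kappa$ requires $V\to\infty$. In these limits, therefore, a power law occurs only at the edge of stability. Near a simple onset the regimes are as follows.

| Distance to the onset | Avalanches |
|---|---|
| $\varepsilon\gg\delta$ | geometric durations, $P(d)=2^{-d}$ |
| $\varepsilon\simeq\kappa B\delta/r$ | power laws with $\tau_s=\tau_d=2+\kappa$ |
| $\delta^3\ll\varepsilon\ll\delta$ | parameter-free law $P_0$, with $\tau_s=\tau_d=2$ |
| $\varepsilon\ll\delta^3$ | bursts lasting half a period |

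*Proof of (a).* Split $X_k=X_k^\xi+X_k^u$ according to Eq. (10). By Eq. (2), the $X_k^\xi$ have variance $1+O(\delta)$ and covariance $O(\delta)$ at each fixed nonzero lag. For the collective part and real coefficients $c_j$,

$$\operatorname{Var}\sum_jc_jX_j^u=\frac\delta r\int\Big|\sum_jc_je^{ij\omega\delta}\Big|^2\operatorname{sinc}^2\!\Big(\frac{\omega\delta}2\Big)\,S_u(\omega)\,\frac{d\omega}{2\pi}, \tag{22}$$

where $\operatorname{sinc}t=\sin t/t$. Splitting the integral at $\Omega$ and using Eq. (15) gives

$$\operatorname{Var}X_0^u=\sigma^2[1+O(\delta^2)]+O(\delta),\qquad\operatorname{Var}(X_k^u-X_0^u)=O(k^2\delta^2\sigma^2+\delta).$$

The cross-spectrum of $\xi$ and $u$ is bounded by $\sqrt{S_0S_u}$. The same splitting and the Cauchy–Schwarz inequality give

$$|\operatorname{Cov}(X_0^\xi,X_0^u)|\le c\,\delta\,(\sqrt V+\delta^{-1/2})\le c\,\delta^{1/2}(1+\sigma).$$

Therefore

$$\Sigma^2:=\operatorname{Var}X_0\simeq1+\sigma^2,\qquad\Psi_k:=\operatorname{Var}(X_k-X_0)\to2\quad(k\ne0). \tag{23}$$

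Only the second statement uses $\delta\sigma\to0$.

The probability that an avalanche has duration $d$ and size at most $y$ is

$$\frac{\mathbb P\big(X_0\le0;\ X_1,\dots,X_d>0;\ X_{d+1}\le0;\ X_1+\dots+X_d\le y\big)}{\mathbb P(X_0\le0<X_1)}. \tag{24}$$

If $\kappa>0$, Eq. (23) shows that the sequence converges in distribution to $x+W_k$. Here the $W_k$ are independent standard normal variables, and $x$ is an independent centred normal variable of variance $1/\kappa$. Conditioning on $x$ in Eq. (24) gives $P_\kappa$.

If $\kappa=0$, both probabilities in Eq. (24) tend to zero. We condition on $X_0=x_0$. The increments $X_k-X_0$ are then Gaussian, with means and covariances

$$-\frac{x_0\Psi_k}{2\Sigma^2},\qquad\frac{\Psi_j+\Psi_k-\Psi_{j-k}}2-\frac{\Psi_j\Psi_k}{4\Sigma^2}.$$

Since $\Sigma\to\infty$, the increments converge in distribution to $W_k-W_0$.

Multiply both probabilities by $\sqrt{2\pi}\,\Sigma$. The density of $X_0$ becomes $e^{-x_0^2/2\Sigma^2}$, which tends to one. Both events require $x_0\le0$ and $X_1-X_0>|x_0|$. The conditional probability of this is at most $e^{-cx_0^2}$, so dominated convergence applies.

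The substitution $x=x_0-W_0$ now shows that the limits are the corresponding probabilities for the sequence $x+W_k$, integrated over $x$ with Lebesgue measure. Their ratio is the distribution $P_0$. ∎

*Proof of (b).* The normalized spectrum $S_u/V$ concentrates at $\pm\omega_c$. Since $\delta\sigma\to\infty$, Eq. (22) gives $\Psi_1\simeq\sigma^2\delta^2\omega_c^2$. Neighbouring bins therefore have correlation $1-\tfrac12\omega_c^2\delta^2(1+o(1))$. By Sheppard's formula,

$$p_\uparrow:=\mathbb P(X_0\le0<X_1)\simeq\frac{\omega_c\delta}{2\pi}.$$

The sequence is ergodic because it is Gaussian and has a spectral density. It is positive half of the time, so

$$\langle d\rangle=\frac1{2p_\uparrow}\simeq\frac{\pi}{\omega_c\delta}. \tag{25}$$

It remains to exclude longer avalanches. Fix $0<\eta<1$ and set

$$\ell=\Big\lceil\frac{(1+\eta)\pi}{2\omega_1\delta}\Big\rceil,\qquad\Lambda=X_0-2\cos(\ell\omega_1\delta)\,X_\ell+X_{2\ell}.$$

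The coefficient of $X_\ell$ has a positive limit. For this combination the first factor in Eq. (22) equals $4[\cos(\ell\omega\delta)-\cos(\ell\omega_1\delta)]^2$. This is bounded and is at most $c(|\omega|-\omega_1)^2$, so it cancels the Lorentzian peaks. Hence $\operatorname{Var}\Lambda=O(1)$.

Suppose that $X_0$, $X_\ell$ and $X_{2\ell}$ are all positive. Then either $\Lambda>\sigma^{1/4}$, or both $X_0$ and $X_\ell$ lie in $(0,c\sigma^{1/4})$. The first event has probability at most $e^{-c\sqrt\sigma}$. The second has probability $O(\sigma^{-3/2})$, because $X_0$ and $X_\ell$ have variance of order $\sigma^2$ and a correlation bounded away from $\pm1$.

A run of length $d$ contains $(d-2\ell)_+$ positive windows of length $2\ell+1$. Thus

$$p_\uparrow\,\langle(d-2\ell)_+\rangle=\mathbb P(X_0,\dots,X_{2\ell}>0)=O(\sigma^{-3/2})=o(\delta^{3/2}).$$

Together with Eq. (25), this gives $\limsup\langle|d\,\delta-\pi/\omega_c|\rangle\le2\eta\pi/\omega_c$. Now let $\eta\to0$. ∎

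*Proof of (c).* The duration probabilities are second differences of equicorrelated normal orthant probabilities [20]. The decay of the latter was bounded up to logarithms in Ref. [21], and we use the same change of variable, from $x$ to $q$.

As $x\to\infty$ we have $\phi(x)\simeq xq$ and $x\simeq\sqrt{2\ln(1/q)}$. The density of $q$ near zero is therefore

$$\frac{e^{-\kappa x^2/2}\,p\,q}{\mathcal N_\kappa\,\phi(x)}\simeq a_\kappa\,q^\kappa\,[2\ln(1/q)]^{(\kappa-1)/2}. \tag{26}$$

We apply Karamata's Abelian theorem [22]. If an integrable weight behaves as $q^\mu L(1/q)$ near zero, with $\mu>-1$ and $L$ slowly varying, its integral against $(1-q)^n$ is asymptotic to $\Gamma(\mu+1)\,n^{-\mu-1}L(n)$. This gives Eq. (19), and also

$$P_\kappa(d\ge n)\simeq a_\kappa\,\Gamma(1+\kappa)\,n^{-1-\kappa}\,(2\ln n)^{(\kappa-1)/2}. \tag{27}$$

Each summand in $s$ has mean $x+\phi(x)/p$. This is bounded for $x\le0$ and asymptotic to $x$ for large $x$. Inserting it as a further slowly varying factor gives Eq. (21).

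For the size, put $x_*=\sqrt{2\ln y}$ and $n_\pm=\lceil y/((1\pm2\eta)x_*)\rceil$, with $\eta>0$ small. Given $x$, the summands are independent of $d$, uniformly sub-Gaussian, and stochastically increasing in $x$.

If $s>y$ and $d<n_+$, one of two things happens. Either $x>(1+\eta)x_*$, which has probability $O(y^{-(1+\kappa)(1+\eta)^2})$. Or $x\le(1+\eta)x_*$ and the first $n_+$ summands total more than $y$, which has probability at most $e^{-cn_+}$.

If $s\le y$ and $d\ge n_-$, there are again two cases. The case $x<(1-\eta)x_*$ has probability at most $\exp[-(n_--1)\Phi(-(1-\eta)x_*)]$, which decays faster than any power of $y$. Otherwise the first $n_-$ summands total at most $y$, which has probability at most $e^{-cn_-}$.

All four terms are negligible compared with Eq. (27) at $n=n_\pm$. Letting $\eta\to0$ gives $P_\kappa(s>y)\simeq P_\kappa(d\ge y/x_*)$, and this is Eq. (20). ∎

The parameter-free law has a closed form. Let $m_n$ be the expected maximum of $n$ independent standard normal variables. Since $m_{n+1}-m_n=\int p^nq\,dx$,

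$$P_0(d\ge n)=\sqrt\pi\,(m_{n+1}-m_n). \tag{28}$$

Its tails are

$$P_0(d)\simeq\frac{\sqrt{\pi/2}}{d^2\sqrt{\ln d}},\qquad P_0(s>y)\simeq\frac{\sqrt\pi}{y}. \tag{29}$$

No trace of the neuron, the synapses or the delay remains.

Let us compare this with the simulations of Ref. [9]. The comparison is only indicative, since those simulations use at most 16000 neurons at a fixed bin width.

First, the three kinds of histogram seen there (exponential, power law, and dominated by a bump) all occur in the table above. Second, the fitted $\tau_d\approx2.3$ lies in our range. The fitted size exponents are below 2 and cannot be limiting exponents in our setting. Third, the natural unit of size grows as $\sqrt N$, while the unit of duration does not. The tail of the size histogram therefore shifts upward with $N$ and the duration histogram stays in place, as was observed.

Finally, the logarithm in Eq. (21) imitates a larger $\gamma$. Let $m_n^{(2)}$ be the second moment of the maximum, and let $\nabla^2$ denote the forward second difference in $n$. Using $m^{(2)}_{n+1}-m^{(2)}_n=2\int xp^nq\,dx$, we find for $\kappa=0$

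$$\langle s\rangle_d=d\;\frac{\tfrac12\nabla^2m_d^{(2)}-2/[d(d+1)(d+2)]}{\nabla^2m_d}. \tag{30}$$

The tabulated moments [23] give $\langle s\rangle_1\approx0.69$ and $\langle s\rangle_{10}\approx13.2$. The mean logarithmic slope over the first decade is thus about $1.28$, close to the fitted $1.32\pm0.08$, although the true exponent is 1.

## VI. Summary and conclusion

We have derived the avalanche statistics of a network of over-damped rotators from its microscopic dynamics. As the asynchronous state approaches its instability, a collective mode grows until it exceeds the counting noise in a bin. Avalanches then have the distribution $P_\kappa$, with $\tau_s=\tau_d=2+\kappa$ and $\gamma=1$ up to explicit logarithms. In the window $\delta^3\ll\varepsilon\ll\delta$ this distribution is universal. Closer still to the onset, it gives way to periodic bursts.

The result also limits what such exponents reveal. The value of $\kappa$ changes with the bin width, so continuously varying exponents need not indicate a line of critical points. Moreover, part (a) holds equally at a non-oscillatory instability. A power law therefore signals a nearly unstable mode, but does not show that the mode oscillates.

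Some questions remain open. We have not treated frozen connections or a perfectly sharp delay. We have also not entered the finite-size critical window, where nonlinear saturation limits the amplitude of the mode. The cutoff and shift exponents of Ref. [9] would require an analysis of that window.
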